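\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\qq}{\mathbf q}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\vv}{\mathbf v}
\newcommand{\bt}{\mathbf t}
\newcommand{\zero}{\mathbf 0}
\newcommand{\WWW}{W_n^{\theta}(\Psi)}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The Baker--Schmidt problem on hypersurfaces: a short proof]
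{A short proof of the generalised Baker--Schmidt convergence theorem on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hussain, Schleischitz and Simmons established the convergence half of the
Generalised Baker--Schmidt Problem for dual approximation on curved
hypersurfaces, allowing a variable inhomogeneous term and a non-monotonic
multivariable approximating function. We give a short, self-contained proof of
their theorem in full. The relevant sets are covered by dyadic cubes chosen by
a single rule, and the cost of the cover is bounded by one integration by parts.
The same argument works in any codimension, and needs only Hessians of rank at
least three, or at least two under a growth condition on the dimension function.
\end{abstract}

\maketitle

\section{Introduction: dual approximation on manifolds}

Fix $n\ge2$, and write $\|\qq\|=\max_i|q_i|$ for $\qq\in\Z^n$. A
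\emph{multivariable approximating function} is a map $\Psi:\Z^n\to[0,\infty)$
that tends to zero as $\|\qq\|\to\infty$. Given such a map and a real-valued
function $\theta$, put
\[
\WWW=\bigl\{\yy\in\R^n:\ |\qq\cdot\yy-p-\theta(\yy)|<\Psi(\qq)
\text{ for infinitely many }(p,\qq)\in\Z\times\Z^n\bigr\}.
\]
We measure subsets of $\WWW$ by the Hausdorff measure $\HH^f$ attached to a
\emph{dimension function} $f$, that is, a continuous increasing function on
$[0,\infty)$ with $f(0)=0$.

Let $\MM\subset\R^n$ be a nondegenerate manifold of dimension $d$. The
Generalised Baker--Schmidt Problem (GBSP) asks for a proof that, under suitable
regularity assumptions, $\HH^f(\WWW\cap\MM)$ is zero or infinite according as
\begin{equation}\label{series}
\sum_{\qq\in\Z^n\setminus\{\zero\}}
\|\qq\|^{d}\,\Psi(\qq)^{1-d}f\Bigl(\frac{\Psi(\qq)}{\|\qq\|}\Bigr)
\end{equation}
converges or diverges. Vectors with $\Psi(\qq)=0$ give no solutions, and are
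omitted here and below. This paper is about the convergence half of the problem.

\smallskip
\noindent\textbf{Notation.}
We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a
matrix. For a ball $B$, the concentric ball with $\lambda$ times its radius is
$\lambda B$. Integrals are taken with respect to Lebesgue measure. The relation
$a\lesssim b$ means that $a\le Cb$ for a constant $C$, and $a\asymp b$ means
$a\lesssim b\lesssim a$. These constants may depend on the fixed data ($n$, $f$,
$s$, $\Psi$, $\theta$, the manifold and the ball $B$ below), but on nothing else.

\subsection{Earlier work on the GBSP}

\begin{itemize}
\item[1970--83.] Baker and Schmidt \cite{BS} bounded the Hausdorff dimension of
the set of well approximable points on the Veronese curve, and Bernik
\cite{Bernik} found its exact value.

\item[1989.] Dodson, Rynne and Vickers \cite{DRV} computed the dimension, for
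$\theta=0$ and $\Psi(\qq)=\|\qq\|^{-\tau}$, on manifolds with at least two
nonzero principal curvatures in every normal direction.

\item[2006--13.] The divergence half was obtained on nondegenerate manifolds,
under monotonicity assumptions, by Beresnevich, Dickinson and Velani \cite{BDV}
and, inhomogeneously, by Badziahin, Beresnevich and Velani \cite{BBV}.

\item[2017--18.] Huang \cite{Huang} and Badziahin, Harrap and Hussain \cite{BHH}
proved convergence theorems on planar curves.

\item[2018.] Hussain, Schleischitz and Simmons \cite{HSS} proved the convergence
theorem on hypersurfaces, which is Theorem~\ref{main} below.

\item[2024.] Hussain and Schleischitz \cite{HS} extended the method of
\cite{HSS} to manifolds of higher codimension whose Hessians are nonsingular in
every normal direction.
\end{itemize}

\subsection{Statement of the main theorem and a corollary}

Put $d=n-1$. Let $U\subset\R^d$ be a connected bounded open set, let
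$g:U\to\R$ be $C^2$, and let $\MM=G(U)$, where $G(\xx)=(\xx,g(\xx))$. Only the
values of $\theta$ on $\MM$ matter, and we abbreviate $\theta(G(\xx))$ to
$\theta(\xx)$. The hypotheses of \cite{HSS} are the following.

\begin{itemize}
\item[(I)] For some $s<2(n-2)$, the dimension function $f$ satisfies
\begin{equation}\label{growth}
f(\lambda r)\lesssim\lambda^sf(r)\qquad(0<r<1<\lambda).
\end{equation}
\item[(II)] The set $S_\MM=\{\xx\in U:\det\nabla^2g(\xx)=0\}$ satisfies
$\HH^f(S_\MM)=0$.
\end{itemize}

\begin{theorem}[Hussain--Schleischitz--Simmons]\label{main}
Assume \textup{(I)} and \textup{(II)}. Let $\theta:\MM\to\R$ be $C^2$, and let
$\Psi$ be a multivariable approximating function such that
\begin{equation}\label{conv}
\sum_{\qq\in\Z^n\setminus\{\zero\}}
\|\qq\|^{n-1}\Psi(\qq)^{2-n}f\Bigl(\frac{\Psi(\qq)}{\|\qq\|}\Bigr)<\infty .
\end{equation}
Then $\HH^f(\WWW\cap\MM)=0$.
\end{theorem}

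Taking $f(r)=r^s$ with $n-2+\frac{n+1}{\tau+1}<s<n-1$ recovers the following
bound from \cite{HSS}.

\begin{corollary}
Let $n\ge3$, let $g$ and $\theta$ be $C^2$, and suppose that
$\dim_\HH S_\MM\le n-2$. If $\Psi(\qq)=\|\qq\|^{-\tau}$ for $\qq\ne\zero$, where
$\tau>n$, then
\[
\dim_\HH(\WWW\cap\MM)\le n-2+\frac{n+1}{\tau+1}.
\]
\end{corollary}

The difficulty in Theorem~\ref{main} is to cover a set $\{|h|<\rho\}$
efficiently when the gradient of $h$ may vanish. The proof in \cite{HSS}
distinguishes whether or not $h$ has a critical point, and covers the set
differently in the two cases. It uses the inverse function theorem to straighten
the level sets on small balls, decomposes the domain into dyadic annuli about
the critical point, and adds up the resulting counts.

We replace all of this by Lemma~\ref{cover}, which makes no assumption about
curvature or critical points. With $w=(|\nabla h|^2+\rho)^{1/2}$, each point of
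the set is placed in a dyadic cube of size about $\rho/w$. The cubes are not
counted. Their total cost is bounded by an integral, which is estimated by parts.
Curvature is needed only to know that a negative power of $|\nabla h|$ is
integrable, and the bound $s<2(n-2)$ is exactly the condition for the
integrability of $|\xx|^{n-3-s}$ near the origin of $\R^{n-1}$. In
Section~\ref{sec:rank} we use this observation to weaken (I) and (II).

\begin{remark}[Sources of the ideas]
The localisation at the start of the proof and the summation at its end follow
\cite{HSS}, and Claim~\ref{grad} is a one-sided form of their gradient estimate.
Comparison with a point where the gradient is smallest also appears in the
recent work of Chen and Yang \cite[Section~4]{CY}. They use dyadic annuli to
bound the volume of $\{|h|<\rho\}$ when $\nabla^2h$ is nonsingular, obtaining
$O(\rho)$ for $d\ge3$ and $O(\rho\log(1/\rho))$ for $d=2$. The logarithm does
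occur for saddles, which is why we let the size of the cubes vary. Selecting
maximal dyadic cubes is the classical device of Whitney. Integrating by parts
along a regularised gradient is a familiar technique for oscillatory integrals;
see \cite{ABZ} for a stationary phase bound that likewise avoids locating the
critical points. No result from these papers is used in the proofs.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Preliminaries}

The \emph{cost} of a countable family of sets $\{A_i\}$ is
$\sum_if(\diam A_i)$. By the definition of Hausdorff measure, $\HH^f(E)=0$ if
and only if $E$ has covers of arbitrarily small cost by sets of arbitrarily
small diameter. A countable union of $\HH^f$-null sets is null. So is the image
of a null set under a locally Lipschitz map, because a subset of $\R^n$ of
diameter at most $\lambda r$ can be split into $O_{n,\lambda}(1)$ pieces of
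diameter at most $r$.

\subsection{Proof of Theorem~\ref{main}}

Inequality \eqref{growth} remains true when $s$ is increased. We may therefore
assume that $d-2<s<2d-2$, that is,
\[
0<\beta<d,\qquad\text{where}\quad\beta:=s+2-d .
\]

Let $\xx_0\in U\setminus S_\MM$ and $A=\nabla^2g(\xx_0)$. Choose $c>0$ with
$|A\zz|\ge2c|\zz|$ for all $\zz$, and then a closed ball $B$ centred at $\xx_0$
such that $3B\subset U$ and $|\nabla^2g-A|\le c$ on $3B$. The mean value
inequality for $\nabla g(\xx)-A\xx$ gives
\begin{equation}\label{expand}
|\nabla g(\xx)-\nabla g(\yy)|\ge c|\xx-\yy|\qquad(\xx,\yy\in3B).
\end{equation}
Countably many such balls cover $U\setminus S_\MM$, the set $S_\MM$ is null,
and $G$ is locally Lipschitz. It is thus enough to fix $B$ and prove that
\[
E=\{\xx\in B:G(\xx)\in\WWW\}
\]
is $\HH^f$-null. Let $L\ge1$ bound the norms of the gradients and Hessians of
$g$ and $\theta$ on $3B$. For $\qq=(\qq',q_n)\in\Z^d\times\Z$, put
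\[
\phi_\qq(\xx)=\qq\cdot G(\xx)-\theta(\xx),\qquad\text{so that}\qquad
\nabla\phi_\qq=\qq'+q_n\nabla g-\nabla\theta .
\]

\begin{claim}\label{grad}
If $\|\qq\|$ is large enough, then
$\int_{3B}|\nabla\phi_\qq|^{-\beta}\lesssim\|\qq\|^{-\beta}$.
\end{claim}

\begin{proof}
If $|q_n|\le\|\qq\|/(2L)$, then $|\qq'|\ge\|\qq\|$, so
$|\nabla\phi_\qq|\ge\|\qq\|/2-L\gtrsim\|\qq\|$ on $3B$ and we are done.
Otherwise let $\vv$ minimise $|\nabla\phi_\qq|$ on $3B$. By \eqref{expand},
\begin{equation}\label{min}
2|\nabla\phi_\qq(\xx)|\ge|\nabla\phi_\qq(\xx)-\nabla\phi_\qq(\vv)|
\ge(c|q_n|-L)|\xx-\vv|\gtrsim\|\qq\|\,|\xx-\vv|
\end{equation}
for $\xx\in3B$, and $\int_{3B}|\xx-\vv|^{-\beta}\,d\xx\lesssim1$ because
$\beta<d$.
\end{proof}

The next lemma uses only \eqref{growth} and the fact that $\beta=s+2-d$ is
positive.

\begin{lemma}\label{cover}
Let $h$ be a $C^2$ function on a neighbourhood of $3B$, with $|\nabla h|\le1$
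and $|\nabla^2h|\le1$ on $3B$. Let $0<\rho<1$, with $\sqrt\rho$ at most the
radius of $B$. Then $S=\{\xx\in B:|h(\xx)|<\rho\}$ has a finite cover by cubes
of diameter at most $\sqrt\rho$ whose cost is
\[
\lesssim\rho^{1-d}f(\rho)\int_{3B}|\nabla h|^{-\beta}.
\]
\end{lemma}

\begin{proof}
Put
\[
w=(|\nabla h|^2+\rho)^{1/2},\qquad T=\{\xx\in2B:|h(\xx)|<2\rho\}.
\]
On $3B$ we have $|\nabla h|\le w$ and $\sqrt\rho\le w<2$, and also
$|\nabla w|=|(\nabla^2h)\nabla h|/w\le1$.

\smallskip
\emph{The cover.} For each $\xx\in S$ take the half-open dyadic cube $Q\ni\xx$
with
\[
\frac{\rho}{4w(\xx)}<\diam Q\le\frac{\rho}{2w(\xx)} .
\]
Then $\diam Q\le\sqrt\rho/2\le w(\xx)/2$. Hence $Q\subset2B$ and
$\frac12w(\xx)\le w\le\frac32w(\xx)$ on $Q$. It follows that
$|h|<\rho+\frac32w(\xx)\diam Q<2\rho$ on $Q$, so $Q\subset T$. By
\eqref{growth}, and since $Q$ has volume $\asymp(\rho/w(\xx))^d$,
\begin{equation}\label{onecube}
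f(\diam Q)\le f\Bigl(\frac{2\rho}{w(\xx)}\Bigr)\lesssim w(\xx)^{-s}f(\rho)
\asymp\rho^{-d}f(\rho)\int_Qw^{2-\beta}.
\end{equation}
Only finitely many cubes occur, as their diameters exceed $\rho/8$, and any two
are nested or disjoint. The maximal ones are therefore disjoint and cover $S$.
By \eqref{onecube} their cost is $\lesssim\rho^{-d}f(\rho)\int_Tw^{2-\beta}$.
Since $w^{-\beta}\le|\nabla h|^{-\beta}$, it remains to prove that
\begin{equation}\label{parts}
\int_Tw^{2-\beta}\lesssim\rho\int_{3B}w^{-\beta}.
\end{equation}

\smallskip
\emph{The integration by parts.} Fix a smooth function $\eta\ge0$, depending
only on $B$, that equals $1$ on $2B$ and is supported in the interior of $3B$.
Put
\[
u=\rho\arctan(h/\rho),\qquad X=\eta\,w^{-\beta}\,\nabla h .
\]
Both are $C^1$. We have $|u|\le2\rho$ and
\[
|\Div X|=w^{-\beta}\,\Bigl|\nabla\eta\cdot\nabla h+\eta\,\Delta h
-\beta\eta\,\nabla w\cdot\frac{\nabla h}{w}\Bigr|\lesssim w^{-\beta}.
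\]
The function $X\cdot\nabla u=\eta w^{-\beta}|\nabla h|^2/(1+h^2/\rho^2)$ is
nonnegative everywhere, and is at least $\frac15w^{-\beta}|\nabla h|^2$ on $T$.
Hence
\[
\int_Tw^{-\beta}|\nabla h|^2\le5\int_{3B}X\cdot\nabla u
=-5\int_{3B}u\Div X\lesssim\rho\int_{3B}w^{-\beta}.
\]
As $w^{2-\beta}=w^{-\beta}|\nabla h|^2+\rho w^{-\beta}$, this proves
\eqref{parts}.
\end{proof}

\noindent\textbf{Conclusion.}
Let $S(p,\qq)=\{\xx\in B:|\phi_\qq(\xx)-p|<\Psi(\qq)\}$. For large $\|\qq\|$,
the pair
\[
h=\frac{\phi_\qq-p}{2nL\|\qq\|},\qquad\rho=\rho_\qq=\frac{\Psi(\qq)}{\|\qq\|}
\]
satisfies the hypotheses of Lemma~\ref{cover}, and $|h|<\rho$ on $S(p,\qq)$.
Moreover $\int_{3B}|\nabla h|^{-\beta}\lesssim1$ by Claim~\ref{grad}. So
$S(p,\qq)$ has a cover of cost $\lesssim\rho_\qq^{1-d}f(\rho_\qq)$ by cubes of
diameter at most $\sqrt{\rho_\qq}$.

For each $\qq$, the set $S(p,\qq)$ is nonempty for only $\lesssim1+\|\qq\|$
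integers $p$. Thus, for every $N$, each point of $E$ lies in some $S(p,\qq)$
with $\|\qq\|\ge N$. For large $N$ we obtain a cover of $E$ of cost
\[
\lesssim\sum_{\|\qq\|\ge N}\|\qq\|\,\rho_\qq^{1-d}f(\rho_\qq)
=\sum_{\|\qq\|\ge N}\|\qq\|^{d}\,\Psi(\qq)^{1-d}
f\Bigl(\frac{\Psi(\qq)}{\|\qq\|}\Bigr).
\]
This is a tail of the series \eqref{conv}. As $N\to\infty$ it tends to zero,
and so does the supremum of the diameters of the cubes. Hence $\HH^f(E)=0$.
\qed

\section{Relaxing the Hessian condition}\label{sec:rank}

The proof of Theorem~\ref{main} is complete. We now record what the same
argument gives under weaker hypotheses. Let $n=d+l$ with $l\ge1$, let
$U\subset\R^d$ be open, and let $g:U\to\R^l$ be $C^2$. Define $G$ and $\MM$ as
before, and put
\[
Z_k=\{\xx\in U:\rank\nabla^2(\bt\cdot g)(\xx)<k
\text{ for some }\bt\in\R^l\setminus\{\zero\}\}.
\]
The theorems of \cite{HSS} and \cite{HS} require $Z_d$ to be null. We shall
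only need this for $Z_3$ or $Z_2$, the latter being the type of curvature
condition introduced in \cite{DRV}. Two examples show the difference.

\begin{example}
Take $d=5$, $l=1$ and the Gordan--Noether cubic discussed in
\cite[Section~3]{HSS},
\[
g(\xx)=x_1^2x_3+x_1x_2x_4+x_2^2x_5+x_1^3+x_2^3 .
\]
Its Hessian is singular everywhere, so (II) fails. However, the Hessian has
rank four whenever $(x_1,x_2)\ne(0,0)$. Thus $Z_3$ lies in a three-dimensional
subspace, and is null as soon as $r^{-3}f(r)\to0$ as $r\to0$.
\end{example}

\begin{example}
Let $2\le l\le d-2$ and $g_j(\xx)=\sum_{i=1}^di^{\,j-1}x_i^2$ for $1\le j\le l$.
Then $\nabla^2(\bt\cdot g)$ is diagonal with entries $2P(1),\dots,2P(d)$, where
$P(z)=\sum_jt_jz^{j-1}$. For $\bt\ne\zero$ the polynomial $P$ has at most $l-1$
roots, so $Z_3$ is empty. Taking $P(z)=z-1$ shows that $Z_d=U$.
\end{example}

\begin{theorem}\label{rank}
Let $\theta:\MM\to\R$ be $C^2$, let $\Psi$ be a multivariable approximating
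function, and let $f$ be a dimension function for which \eqref{series}
converges. Then $\HH^f(\WWW\cap\MM)=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $\HH^f(Z_2)=0$, and \eqref{growth} holds for some $s<d$;
\item[(b)] $\HH^f(Z_3)=0$.
\end{itemize}
In particular, condition \textup{(I)} can be dropped from Theorem~\ref{main}
when $n\ge4$.
\end{theorem}

\begin{proof}
In case (a) put $k=2$ and assume, as we may, that $d-2<s<d$. In case (b) put
$k=3$ and $s=d$. In both cases $\beta=s+2-d$ satisfies $0<\beta<k$.

Lemma~\ref{cover} holds as it stands in case (a). It also holds in case (b),
for an arbitrary $f$. Indeed, \eqref{growth} was used only in \eqref{onecube},
to cover $Q$ at cost $\lesssim w(\xx)^{-s}f(\rho)$. For $s=d$ we achieve this
by cutting $Q$ into $\lceil1/w(\xx)\rceil^d\lesssim w(\xx)^{-d}$ equal cubes,
each of diameter at most $\rho$.

Next we choose $B$ and prove Claim~\ref{grad}. Fix $\xx_0\in U\setminus Z_k$,
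and put $A_\bt=\nabla^2(\bt\cdot g)(\xx_0)$ for unit vectors $\bt$. The $k$th
largest singular value of $A_\bt$ is positive and continuous in $\bt$, so it is
at least some constant $2c>0$. Hence there is a $k$-dimensional subspace
$V_\bt$ on which $|A_\bt\zz|\ge2c|\zz|$. Choose a closed ball $B$ centred at
$\xx_0$ such that $3B\subset U$ and $|\nabla^2(\bt\cdot g)-A_\bt|\le c$ on $3B$
for all unit $\bt$. Then \eqref{expand} holds for the function $\bt\cdot g$
whenever $\xx-\yy\in V_\bt$. Let $L\ge1$ bound the gradients and Hessians of
$\theta$ and of all these functions $\bt\cdot g$ on $3B$.

Let $\qq=(\qq',\qq'')\in\Z^d\times\Z^l$ have large norm. If
$|\qq''|\le\|\qq\|/(2L)$, then $|\nabla\phi_\qq|\gtrsim\|\qq\|$ on $3B$, as
before. Otherwise put $\bt=\qq''/|\qq''|$, and slice $3B$ by the translates of
$V_\bt$. On each nonempty slice, \eqref{min} holds with $|\qq''|$ in place of
$|q_n|$ and with $\vv$ a minimiser of $|\nabla\phi_\qq|$ on that slice. Since
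$\beta<k$, the $k$-dimensional integral of $|\nabla\phi_\qq|^{-\beta}$ over the
slice is $\lesssim\|\qq\|^{-\beta}$. Fubini's theorem now gives
Claim~\ref{grad}.

The conclusion of Section~\ref{sec:proof} applies without change, with
\eqref{series} in place of \eqref{conv}, and shows that $E$ is null. Countably
many of the balls $B$ cover $U\setminus Z_k$, and $Z_k$ is null, so the theorem
follows.
\end{proof}

\end{document}
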